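\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\defeq}{\triangleq}
\allowdisplaybreaks

\begin{document}

\title{Decentralized Coded Caching Is Within a Factor 1.85 of Optimal
and Asymptotically Optimal Among Linear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caches at the users of a shared link can greatly reduce its peak load,
even if they are filled independently and at random. The rate of this
decentralized coded caching approach is known to be within a factor
$2.00884$ of that of the best possible scheme, and a two-user example
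shows that the factor cannot be less than $3/2$.

In this paper, we lower the factor to $1.85$ for all numbers of files and
users and all cache sizes, and to $3/2+o(1)$ when the coding gain is large.
For linear schemes, with arbitrary coding across files and over any finite
field, we determine the best factor: it is exactly $3/2$ for every
sufficiently large library, and it tends to one as the coding gain grows.
We also show that, for any number of users, the corner points of the
centralized scheme of Maddah-Ali and Niesen are asymptotically optimal
among linear schemes as the library grows.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The load on a content delivery network varies widely over the day, and
memory at the end users is an inexpensive way to flatten it. The memories
are filled while the network is idle, before any request is known. Once
the requests arrive, the server transmits enough for every user to
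complete its file. Maddah-Ali and Niesen~\cite{mn14} showed that coding
lets one transmission serve many users with different requests.
In~\cite{mn15}, they showed that this gain survives when each user caches
a random part of every file, and that the resulting rate is at most $12$
times that of any other scheme.

Later work has sharpened this guarantee in two directions.
\begin{itemize}
\item \emph{Exact Results for Uncoded Placement:} If caches may hold only
plain bits of the files, the optimal rate is known~\cite{wtp20,yma18}.
For more users than files, it is attained by omitting redundant messages
from the original delivery procedure~\cite{yma18}. The largest ratio of
the rates of the schemes in~\cite{mn15} and~\cite{mn14} is exactly
$3/2$~\cite{ytc16}. These results do not cover caches that mix different
files, which can do strictly better~\cite{gv16}.

\item \emph{Approximate Results for Arbitrary Placement:} Without this
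restriction, the gap between achievable rates and converse bounds was
reduced to $4$ in~\cite{gr17}, to $2.315$ in~\cite{wbw18}, and to
$2.00884$ by Yu, Maddah-Ali, and Avestimehr~\cite{yma19}. The last factor
also holds for decentralized placement and is, to our knowledge, the best
one available (see~\cite{tuninetti26} for a recent account). For a very
large library, \cite{yma19} gives the exact tradeoff for up to five users
and a factor $2$ in general. Stronger bounds for linear schemes are known
for three files and three users~\cite{cx20}.
\end{itemize}

The remaining factor of two matters precisely where coded caching is most
useful. With $N$ files, many users, and room for $1\ll M\ll N$ files in
each cache, decentralized caching has rate about $N/M$, while the known
lower bounds are about $N/(2M)$. Could a better placement halve the rate?

We show that it cannot. In this regime, every scheme needs rate at least
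about $2N/(3M)$, and every linear scheme needs rate about $N/M$. Over the
whole parameter range, we prove a factor $1.85$ against arbitrary schemes.
Against linear schemes, we prove the best possible factor $3/2$ for all
sufficiently large $N$. Whether $3/2$ holds against all schemes and for
all parameters remains open.

Section~\ref{sec:problem} gives the model and the known bounds that we
use. Section~\ref{sec:converse} presents a new converse bound.
Section~\ref{sec:performance} states the main results, and
Section~\ref{sec:discussion} discusses their limits. The proofs are in the
appendices.

\section{Problem Setting}
\label{sec:problem}

We use the model of~\cite{mn15}. A server holds independent and uniformly
distributed files $W_1,\dots,W_N$ of $F$ bits each. In the placement
phase, user $k\in[K]\defeq\{1,\dots,K\}$ stores a function $Z_k$ of the
files of at most $MF$ bits, where $M\in[0,N]$. In the delivery phase, the
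server learns the requests $d=(d_1,\dots,d_K)\in[N]^K$ and broadcasts a
function $X_d$ of the files of at most $RF$ bits. For every $d$, user $k$
must recover $W_{d_k}$ from $(Z_k,X_d)$ with error probability vanishing
as $F\to\infty$. The infimum of the achievable rates $R$ is $R^\star(M)$.

A scheme is \emph{linear} if the files are vectors over a finite field,
every $Z_k$ and $X_d$ is a linear function of the entire library, and
decoding is exact.\footnote{For linear maps, any error probability below
$1/2$ already implies exact decodability.} We denote by $R_L^\star(M)$ the
infimum of the rates of linear schemes, over all finite fields and file
lengths. Thus $R^\star(M)\leq R_L^\star(M)$.

Throughout, we write
\begin{equation*}
q\defeq M/N,\qquad J\defeq\min\{N,K\},\qquad t\defeq Jq=\min\{M,KM/N\}.
\end{equation*}
The decentralized placement of~\cite{mn15} stores a random fraction $q$ of
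every file at each user. With the delivery procedure of~\cite{yma18}, it
achieves the rate
\begin{equation}
\label{eq:rd}
R_D(M)\defeq\sum_{j=1}^J(1-q)^j=\frac{1-q}{q}\bigl(1-(1-q)^J\bigr).
\end{equation}
This is the rate to which the factor $2.00884$ applies. For $N\geq K$, it
is the rate of the original algorithm in~\cite{mn15}. When $t$ is large,
$R_D(M)$ is about $t$ times smaller than the rate $J(1-q)$ of uncoded
delivery, so $t$ measures the coding gain.

\begin{example}[\emph{Two Users}]
\label{eg:two}
Let $K=2$, $N\geq2$, and $M=N/2$, so that $R_D(M)=3/4$. If user one stores
the first half of every file and user two the second half, then one sum of
two half files serves any pair of requests. By~\eqref{eq:known} below,
this is optimal, so $R^\star(M)=R_L^\star(M)=1/2$. Hence, for no $N\geq2$
can a factor below $3/2$ hold for all $K$ and $M$.
\end{example}

We use the following published bounds. First,
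\begin{equation}
\label{eq:known}
R^\star(M)\geq
\begin{cases}
1-q & \text{for all } N,K,\\
2-3q & \text{if } K\geq2 \text{ and } N\geq3,\\
5/3-2q & \text{if } J\geq3.
\end{cases}
\end{equation}
These are the one-user cut-set bound~\cite{mn14}, \cite[Theorem~2]{yma19}
with $s=2$ and $\alpha=1$, and \cite[Theorem~4]{yma19} for three users
with $n=2$. Second, by~\cite[Theorem~2 and Section~IV-A]{yma19}, the pair
$(M,R^\star(M))$ lies on or above the lower convex envelope of $(0,J)$ and
the points
\begin{equation}
\label{eq:corners}
\Bigl(\frac{N-j}{s},\ \frac{s-1}{2}+\frac{j(j+1)}{2s}\Bigr),
\qquad 0\leq j<s\leq J,
\end{equation}
with $j$ and $s$ integers.

Removing users cannot increase $R^\star(M)$ or $R_L^\star(M)$, and
$R_D(M)$ depends on $K$ only through $J$. In Section~\ref{sec:converse}
and in all proofs, we therefore assume that $K=J\leq N$.

\section{A Recursive Converse Bound}
\label{sec:converse}

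Take a sequence of schemes with $F\to\infty$, vanishing error probability,
and rate tending to $R=R^\star(M)$. Divide all joint entropies of the
$W_i$, $Z_k$, and $X_d$ by $F$, pass to a convergent subsequence, and
average the limit over all relabelings of users and files, as
in~\cite{tian18}. The resulting function $H$ is invariant under relabeling
and obeys the Shannon inequalities. The files are independent, have
entropy one each, and determine all other variables. Moreover,
$H(Z_k)\leq M$, $H(X_d)\leq R$, and $H(W_{d_k}\mid Z_k,X_d)=0$ by Fano's
inequality.

Write $Z^s=(Z_1,\dots,Z_s)$ and $W^i=(W_1,\dots,W_{\min\{i,N\}})$. The
uncertainty about the library left by $s$ caches and $i$ files is
\begin{equation*}
D(s,i)\defeq H(W^N\mid Z^s,W^i).
\end{equation*}
We track the four quantities
\begin{align*}
D_s&\defeq D(s,s), & A_s&\defeq\sum_{i\geq s}D(s,i),\\
h_s&\defeq H(W_s\mid Z^s,W^{s-1}), & r_s&\defeq R-\sum_{j=1}^s h_j.
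\end{align*}
Here $h_s\in[0,1]$ is what the $s$th user must extract from the broadcast,
and $r_s$ is the rate left after $s$ users have been served. Initially,
$D_0=N$, $A_0=N(N+1)/2$, and $r_0=R$.

\begin{lemma}
\label{lem:main}
For every $s\in[K]$, real $L\geq0$, and integer $\nu\geq1$, we have
$r_s\geq0$ and
\begin{align}
D_s&\geq N-sM-\sum_{j=1}^s h_j, \label{eq:one}\\
A_s&\geq\Bigl(L+\frac12\Bigr)D_s-\frac{L^2}{2}h_s, \label{eq:two}\\
A_{s-1}-A_s&\geq D_{s-1}+\nu D_s-\binom{\nu+1}{2}r_s
   -\lambda_s(D_s+\nu h_s), \label{eq:three}
\end{align}
where
\begin{equation*}
\lambda_s\defeq\frac18+\frac{N-K+\nu-1}{2(K-s+1)}.
\end{equation*}
\end{lemma}

The proof is in Appendix~\ref{app:lemma}. Inequalities~\eqref{eq:two}
and~\eqref{eq:three} reinforce each other. If little rate is left,
then~\eqref{eq:three} forces $A_s$ to fall quickly. If $A_s$ is small,
then~\eqref{eq:two} forces $h_s$ to be large, which uses up more rate.

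\begin{example}[\emph{Large Systems}]
\label{eg:large}
Let $N\geq K\to\infty$ with $M/N\to q>0$. Pass to a subsequence along
which $h_s$, $r_s$, and $a_s\defeq2A_s/N^2$ converge for every $s$, and
denote the limits by the same symbols. For fixed $y>0$, choose
$L=\nu=\ceil{yN}$. Then $\lambda_s=o(N)$, and Lemma~\ref{lem:main} gives
\begin{equation*}
a_s\geq2y(1-sq)-y^2h_s,\qquad a_{s-1}-a_s\geq2y(1-sq)-y^2r_s.
\end{equation*}
If $sq<1$, optimizing over $y$ shows that $a_s,r_s>0$ and
\begin{equation*}
r_{s-1}\geq r_s+\frac{(1-sq)^2}{a_s},\qquad
a_{s-1}\geq a_s+\frac{(1-sq)^2}{r_s}.
\end{equation*}
Multiplying these inequalities yields
\begin{equation}
\label{eq:product}
a_{s-1}r_{s-1}\geq\frac{\bigl(a_sr_s+(1-sq)^2\bigr)^2}{a_sr_s}
\geq4(1-sq)^2,
\end{equation}
and $a_0r_0$ is the limit of $R^\star(M)$. For $q=1/4$, we obtain
$a_1r_1\geq1$ and then $a_0r_0\geq(25/16)^2>2.44$, while $R_D(M)\to3$.
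\end{example}

\begin{remark}[\emph{Relation to Earlier Converses}]
The bound $r_s\geq0$ underlies the converses in~\cite{wlg16,wbw18,yma19}.
The proof of~\eqref{eq:three} uses requests that slide along the library
while idle users ask for a common file. This pattern is adapted from the
proof of~\cite[Theorem~4]{yma19}, which applies it once. The new step is
to apply it after conditioning on any number of caches, and to link the
resulting inequalities through $A_s$ and~\eqref{eq:two}.
\end{remark}

\section{Performance Analysis}
\label{sec:performance}

Section~\ref{sec:arbitrary} compares decentralized coded caching with
arbitrary schemes, and Section~\ref{sec:linear} compares it with linear
schemes. In both cases, the competing scheme may be centralized.

\subsection{Comparison with Arbitrary Caching Schemes}
\label{sec:arbitrary}

The first result, proved in Appendix~\ref{app:universal}, holds for all
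parameters.

\begin{theorem}
\label{thm:universal}
For all $N$, $K$, and $M\in[0,N]$,
\begin{equation*}
R_D(M)\leq1.85\,R^\star(M).
\end{equation*}
\end{theorem}

In particular, the optimal memory-rate tradeoff is determined to within a
factor $1.85$. In large systems, the factor drops to the one in
Example~\ref{eg:two}, as is proved in Appendix~\ref{app:large}.

\begin{theorem}
\label{thm:large}
\hfill
\begin{enumerate}
\item[(a)] For every $q_0>0$ there is a $J_0$ such that
$R_D(M)\leq\frac32R^\star(M)$ whenever $M/N\geq q_0$ and $J\geq J_0$.
\item[(b)] For every $\varepsilon>0$ there is a $t_0$ such that
$R_D(M)\leq(\frac32+\varepsilon)R^\star(M)$ whenever $t\geq t_0$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with Linear Caching Schemes}
\label{sec:linear}

For linear schemes, a different argument, given in
Appendix~\ref{app:linear}, avoids any constant loss.

\begin{theorem}
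\label{thm:linear}
For every $\varepsilon>0$ there is an $N_0$ such that, for all
$N\geq N_0$, all $K$, and all $M\in[0,N]$,
\begin{equation*}
R_L^\star(M)\geq(1-\varepsilon)\bar R(M),
\qquad\text{where}\qquad
\bar R(M)\defeq\frac{J(1-M/N)}{1+JM/N}.
\end{equation*}
\end{theorem}

For $N\geq K$ and integer $KM/N$, the centralized scheme of~\cite{mn14}
has rate exactly $\bar R(M)$. All its corner points are therefore
asymptotically optimal among linear schemes, uniformly in the number of
users. For $N=K$ and $M=1/g$ with $g\in[N]$, the linear scheme
of~\cite{gv16} has rate $N-(N+1)/(g+1)=\bar R(M)$, so it is asymptotically
optimal in the same sense. For decentralized caching, we obtain the
following corollary, proved in Appendix~\ref{app:cor}.

\begin{corollary}
\label{cor:linear}
\hfill
\begin{enumerate}
\item[(a)] For every sufficiently large $N$,
\begin{equation*}
\max_{K\geq1,\ 0\leq M<N}\ \frac{R_D(M)}{R_L^\star(M)}=\frac32.
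\end{equation*}
\item[(b)] For every $\varepsilon>0$ there is a $t_0$ such that
$R_D(M)\leq(1+\varepsilon)R_L^\star(M)$ whenever $t\geq t_0$.
\end{enumerate}
\end{corollary}

Thus, when the coding gain is large, neither coordination nor linear
coding in the placement phase improves the rate to first order.

\begin{remark}[\emph{Original Delivery Procedure}]
For $K>N$, the rate of the algorithm in~\cite{mn15} can
exceed~\eqref{eq:rd}, but it is at most $1/q-1\leq R_D(M)/(1-e^{-t})$.
Theorem~\ref{thm:large}(b) and Corollary~\ref{cor:linear}(b) therefore
hold for that algorithm for all $N$ and $K$.
\end{remark}

The idea behind Theorem~\ref{thm:linear} is as follows. Under uncoded
placement, a bit stored by $x$ users can share a transmission with at most
$x$ other bits. A linear placement need not have any distinguished bits.
However, the library still has a canonical chain of subspaces, and each
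layer of the chain has a real multiplicity $x$ with which it is cached. We
show that, up to a small error, each dimension of the broadcast in such a
layer is useful to at most $x+1$ users.

\section{Discussion}
\label{sec:discussion}

\subsection{The Best Universal Constant}

By Example~\ref{eg:two} and Theorem~\ref{thm:universal}, the supremum of
$R_D(M)/R^\star(M)$ lies between $3/2$ and $1.85$. It is natural to
conjecture that it equals $3/2$. Theorem~\ref{thm:large} and
Corollary~\ref{cor:linear} support this, but we have not proved it. The
main missing case is that of nonlinear schemes with bounded coding gain
$t$. For linear schemes, only finitely many library sizes remain; we have
not computed how many.

\subsection{The Role of Linearity}

The proof of Theorem~\ref{thm:linear} intersects subspaces, an operation
that has no counterpart for general random variables. The same obstacle
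appears for $N=K=3$ in~\cite{cx20}. We do not know whether
Theorem~\ref{thm:linear} extends to nonlinear schemes. We also do not
claim that its bound is tight between the points listed after it.

\appendices

\section{Proof of Lemma~\ref{lem:main}}
\label{app:lemma}

If $d_j=j$ for all $j\leq s$, then for each such $j$,
\begin{equation*}
H(X_d\mid Z^{j-1},W^{j-1})\geq H(X_d\mid Z^j,W^{j-1})
=h_j+H(X_d\mid Z^j,W^j).
\end{equation*}
Summing over $j$ gives
\begin{equation}
\label{eq:residual}
0\leq H(X_d\mid Z^s,W^s)\leq r_s.
\end{equation}
By symmetry, the same bound holds for any $s$ users with distinct
requests. The chain rule gives $H(Z^s,W^s)\leq\sum_{j\leq s}(M+h_j)$,
which is~\eqref{eq:one}.

By symmetry, and since conditioning reduces entropy,
\begin{equation}
\label{eq:slope}
0\leq D(s,i)-D(s,i+1)\leq h_s\qquad\text{for } i\geq s.
\end{equation}
The linear interpolation of $y\mapsto D(s,s+y)$ on $[0,\infty)$ is thus
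nonnegative and at least $D_s-yh_s$. Its integral is $A_s-D_s/2$.
Integrating the lower bound over $[0,L]$ proves~\eqref{eq:two}.

It remains to prove~\eqref{eq:three}. Put $n=N-s$ and consider $\nu$
messages $X_1,\dots,X_\nu$. In all of them, each user $j<s$ requests file
$j$. Each of the other $k=K-s+1$ users is given an integer offset
$p\geq-\nu$. In message $a$, this user requests file $s+p+a$ if
$1\leq p+a\leq n$, and file $s$ otherwise. Write $X^a=(X_1,\dots,X_a)$.
For $i\geq0$, define
\begin{align*}
x_a(i)&\defeq H(X_a\mid X^{a-1},Z^{s-1},W^{s+i}),\qquad a\in[\nu],\\
x_{\nu+1}(i)&\defeq H(W^N\mid X^\nu,Z^{s-1},W^{s+i}).
\end{align*}
These quantities are nonincreasing in $i\geq0$, vanish for $i\geq n$, and
satisfy $\sum_{a=1}^{\nu+1}x_a(i)=D(s-1,s+i)$. For $i<0$ and $a\in[\nu]$,
set $x_a(i)\defeq r_s$. By~\eqref{eq:residual},
\begin{equation}
\label{eq:cell}
x_a(i)\leq r_{s-1}=r_s+h_s\qquad\text{for } a\in[\nu]\text{ and all } i.
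\end{equation}

Let $p^+=\max\{p,0\}$. We claim that every assigned offset $p$ satisfies
\begin{equation}
\label{eq:path}
D(s,s+p^+)\leq\Theta(p)\defeq\sum_{a=1}^{\nu+1}x_a(p+a-1).
\end{equation}
Let $Z$ be the cache of the user with this offset. The left side equals
$H(X^\nu,W^N\mid Z,Z^{s-1},W^{s+p^+})$, which we expand by the chain rule.
If $p+a-1<0$, the user requests file $s$ in message $a$, and the $a$th
term is at most $r_s$ by~\eqref{eq:residual}. Otherwise, the user has all
of $W^{s+p+a-1}$ after $a-1$ messages, and the $a$th term is at most
$x_a(p+a-1)$. This proves~\eqref{eq:path}. For $p\geq n$,
inequality~\eqref{eq:path} holds trivially, whether or not $p$ is
assigned.

Summing each side of~\eqref{eq:path} over all integers $p\geq-\nu$ gives
\begin{equation}
\label{eq:sums}
\sum_pD(s,s+p^+)=\nu D_s+A_s,\qquad
\sum_p\Theta(p)=A_{s-1}-D_{s-1}+\binom{\nu+1}{2}r_s.
\end{equation}
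There may be too few users to assign all offsets, so we space the users
evenly. Let $g=(n+\nu)/k\geq1$, draw $\xi$ uniformly from $[-\nu,-\nu+g)$,
and let $\mc{P}=\{\floor{\xi+jg}:j=0,1,\dots\}$. Assign the first $k$
elements of $\mc{P}$ to the users. The other elements are at least $n$,
so~\eqref{eq:path} holds on all of $\mc{P}$.

For an integer $p\geq-\nu$, let $p'$ be the least element of $\mc{P}$ with
$p'\geq p$. Then $p'-p$ is distributed as $\floor{U}$ with $U$ uniform on
$[0,g)$. For an integer $i$, let $m_i$ be the number of $p\geq-\nu$ with
$p\leq i<p'$. Writing $\{g\}$ for the fractional part of $g$, we have
\begin{equation}
\label{eq:gap}
\mathbb{E}m_i\leq\sum_{j\geq0}\mathbb{P}(\floor{U}>j)
=\frac{g-1}{2}+\frac{\{g\}(1-\{g\})}{2g}\leq\lambda_s.
\end{equation}

Now replace each $p$ by $p'$ in~\eqref{eq:sums}. The first sum decreases
by
\begin{equation*}
\sum_{i\geq0}m_i\bigl(D(s,s+i)-D(s,s+i+1)\bigr),
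\end{equation*}
which has mean at most $\lambda_sD_s$. In the second sum, the term
$x_a(p+a-1)$ can increase only if $a\leq\nu$ and $p\leq-a<p'$, and then by
at most $h_s$, by~\eqref{eq:cell}. This sum therefore increases by at most
$h_s\sum_{a=1}^\nu m_{-a}$, which has mean at most $\lambda_s\nu h_s$.
After the replacement, the first sum is at most the second
by~\eqref{eq:path}. The right sides in~\eqref{eq:sums} do not depend on
$\xi$, so taking expectations proves~\eqref{eq:three}.
\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:universal}}
\label{app:universal}

Write $R=R^\star(M)$. For $q=0$ we have $R=K=R_D(M)$, so let $q>0$ and put
$u\defeq\floor{1/q}$. For $q<1$, we will use
\begin{equation}
\label{eq:v}
v\defeq-K\ln(1-q)\leq\frac{t}{\sqrt{1-q}},
\end{equation}
which holds because the logarithmic mean of $1$ and $1-q$ is at least
their geometric mean. We distinguish three cases.

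\subsection{The Case $q\geq1/2$}

If $K\leq2$ or $q\geq2/3$, then $R_D(M)\leq\frac32(1-q)$. If $K\geq3$ and
$q\in[1/2,2/3]$, then $R_D(M)\leq1/q-1\leq\frac32(5/3-2q)$, since $1/q-1$
is convex and the last inequality is tight at both endpoints.
By~\eqref{eq:known},
\begin{equation}
\label{eq:half}
R_D(M)\leq\tfrac32R^\star(M)\qquad\text{for } q\geq1/2.
\end{equation}

\subsection{The Case $q<1/2$ and $K<2u$}

We first deduce from~\eqref{eq:corners} that
\begin{equation}
\label{eq:conic}
q(2R+1)+R^2/K^2\geq1.
\end{equation}
The function $(1-R^2/K^2)/(2R+1)$ is convex and decreasing in $R\geq0$, so
it suffices to check~\eqref{eq:conic} at $(0,K)$, where it is clear, and
at the points~\eqref{eq:corners}. At such a point, $q\geq(1-j/K)/s$ and
$2R+1=s+j(j+1)/s$. With $x=K/s\geq1$, this gives
\begin{align*}
K^2\bigl(q(2R+1)-1\bigr)+R^2
&\geq R^2-(2R+1)jx+j(j+1)x^2\\
&=(R-jx)^2+jx(x-1)\geq0.
\end{align*}

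Let $\gamma=R_D(M)/R$ and $y=1-e^{-v}$. Substituting $R=(1-q)y/(q\gamma)$
into~\eqref{eq:conic} and using~\eqref{eq:v} yields
$2y/\gamma+y^2/(\gamma v)^2\geq1$. Hence
\begin{equation*}
\gamma\leq\psi(v)\defeq(1-e^{-v})\bigl(1+\sqrt{1+v^{-2}}\bigr).
\end{equation*}
If $K\leq2$, then $v\leq\ln4$. If $K\geq3$, then $(K+1)q\leq2uq\leq2$
gives $v\leq K\ln\frac{K+1}{K-1}\leq\ln8$. Moreover, $\psi$ is
nondecreasing on $(0,\ln8]$, because
\begin{equation*}
(\ln\psi)'(v)=\frac{1}{e^v-1}-\frac1v+\frac{1}{\sqrt{1+v^2}}
\end{equation*}
is at least $-1/2+1/\sqrt{1+v^2}\geq0$ for $v\leq\sqrt3$, and at least
$1/7-1/(2v^3)>0$ for $\sqrt3\leq v\leq\ln8$. Thus
$\gamma\leq\psi(\ln8)<1.846$.

\subsection{The Case $q<1/2$ and $K\geq2u$}

Here $u\geq2$ and $t>1$. Define
\begin{align*}
\alpha&\defeq1+\frac{1}{\sqrt2}, &
\beta&\defeq1-\frac{(u+1)q}{3},\\
P&\defeq\alpha\beta-\frac{1-q}{2K}, &
Q&\defeq\frac Ku+\beta-\frac q2.
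\end{align*}
Note that $\beta\in[1/2,2/3]$ and $P>0$. We first show that
\begin{equation}
\label{eq:closed}
R\geq\frac{KP^2}{2Q},
\end{equation}
and then compare this bound with $R_D(M)$.

\emph{Choice of parameters.} We have
$Q\geq7/4+\beta\geq2\alpha\beta\geq2P$, so that
$\rho_0\defeq2NQ/(KP)\geq4N/K$. Set
\begin{gather*}
\nu=\floor{\rho_0}\geq4,\qquad \rho=\nu+\frac12,\qquad
B=\binom{\nu+1}{2}=\frac{\rho^2}{2}-\frac18,\\
\kappa=\frac{\rho}{\sqrt2}-\frac{11}{8}>0,\qquad
c=\kappa+\nu+\frac78=\alpha\rho-1.
\end{gather*}
Since $\rho\geq9/2$,
\begin{equation}
\label{eq:kappa}
B-c-\kappa^2=\Bigl(\frac{7}{4\sqrt2}-1\Bigr)\rho-\frac{65}{64}>0.
\end{equation}
For $1\leq s<u$, write $\lambda_s=1/8+\epsilon_s$, where
$\epsilon_s=E/(2k)$ with $E=N-K+\rho-3/2>0$ and $k=K-s+1$. We have
$k\geq K/2+2\geq4$ and $N/K\leq(\rho+1/2)/4$. Hence
\begin{equation*}
E\leq\Bigl(\frac\rho4-\frac78\Bigr)(2k-4)+\rho-\frac32
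=\Bigl(\frac\rho2-\frac74\Bigr)k+2,
\end{equation*}
and so
\begin{equation}
\label{eq:eps}
2\epsilon_s\leq\rho/2-5/4.
\end{equation}

\emph{Combining the inequalities.} Multiply~\eqref{eq:three} by $w_s=u-s$
and sum over $1\leq s<u$. The left side becomes $(u-1)A_0-\sum_sA_s$.
Bounding each $A_s$ by~\eqref{eq:two} with $L=\kappa w_s$ gives
\begin{equation*}
(u-1)\binom N2+B\sum_sw_sr_s
\geq\sum_sc_sD_s-\sum_s\Bigl(\frac{\kappa^2w_s^2}{2}
+\nu w_s\lambda_s\Bigr)h_s,
\end{equation*}
where $c_s=w_s(c-\epsilon_s)-1/2$ is positive by~\eqref{eq:eps}.
Substituting~\eqref{eq:one} and the definition of $r_s$, we obtain
\begin{equation}
\label{eq:weighted}
(u-1)\binom N2+B\binom u2R\geq\sum_sc_s(N-sM)+\sum_jb_jh_j,
\end{equation}
where, with $w=w_j$,
\begin{equation*}
b_j=B\binom{w+1}{2}-\frac{\kappa^2w^2}{2}-\nu w\lambda_j
-\sum_{s=j}^{u-1}c_s.
\end{equation*}
The last sum is at most $c\binom{w+1}{2}-w\epsilon_j-w/2$.
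By~\eqref{eq:kappa} and~\eqref{eq:eps},
\begin{align*}
\frac{2b_j}{w}
&\geq(B-c)(w+1)-\kappa^2w+1-\frac\nu4-2\epsilon_j(\nu-1)\\
&\geq B-c+1-\frac\nu4-\Bigl(\frac\rho2-\frac54\Bigr)
\Bigl(\rho-\frac32\Bigr)
=\Bigl(\frac74-\alpha\Bigr)\rho+\frac18>0.
\end{align*}
We may thus drop the terms $b_jh_j$ from~\eqref{eq:weighted}. Next,
$\sum_sw_s(N-sM)=\binom u2N\beta$, and $t>1$ implies
$(N-sM)/(K-s+1)\leq(N-M)/K$. Dividing~\eqref{eq:weighted} by $N\binom u2$
therefore yields
\begin{align*}
\frac{BR}{N}
&\geq c\beta-\frac{E(1-q)}{2K}-\frac Nu+\frac q2\\
&\geq\rho P-\frac Nu-\Bigl(\beta-\frac q2\Bigr)
   -\Bigl(\frac NK-1\Bigr)\frac{1-q}{2}\\
&\geq\rho P-\frac{NQ}{K},
\end{align*}
where the last step uses $\beta\geq1/2$. Finally, since
$|\rho-\rho_0|\leq1/2$,
\begin{equation*}
\rho P-\frac{NQ}{K}
=\frac{P}{2\rho_0}\bigl(\rho^2-(\rho-\rho_0)^2\bigr)\geq\frac{PB}{\rho_0}.
\end{equation*}
Hence $R\geq NP/\rho_0$, which is~\eqref{eq:closed}.

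\emph{Comparison with $R_D(M)$.} The function $\phi(v)=v/(1-e^{-v})$ is
convex, and its tangent at $v=2.4$ gives $1.85\,\phi(v)\geq1.547v+1.169$.
By~\eqref{eq:v},
\begin{equation*}
1.85\,\frac{K(1-q)}{R_D(M)}=1.85\,\frac tv\,\phi(v)
\geq1.547Kq+1.169\sqrt{1-q}.
\end{equation*}
In view of~\eqref{eq:closed}, it suffices to prove that
\begin{equation}
\label{eq:goal}
G\defeq\frac{2(1-q)Q}{P^2}\leq1.547Kq+1.169\sqrt{1-q}
\end{equation}
for every integer $u\geq2$, every $q\in[1/(u+1),1/u]$, and every
$K\geq2u$.

We first reduce to $K=2u$. The function $x(3-q-x)^2$ is concave on
$[1-q,1]$ and at least $4(1-q)$ at both endpoints. At $x=uq$, this gives
$9uq\beta^2\geq4(1-q)$. Expanded in powers of $1/K$, the quantity $G$ has
the form $g_{-1}K+\sum_{j\geq0}g_jK^{-j}$ with all $g_j\geq0$ and
\begin{equation*}
g_{-1}=\frac{2(1-q)}{\alpha^2u\beta^2}\leq\frac{9q}{2\alpha^2}<1.547q.
\end{equation*}
So $G-1.547Kq$ decreases with $K$, and we may take $K=2u$.

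We next reduce to the two endpoint values of $q$. For fixed $u$, both $P$
and $Q$ are affine in $q$. The function $P$ is positive on $[0,1/u]$ and
has a zero $q^*\leq1$, at which $\beta\geq0$ and hence $Q>0$. Each of
$(1-q)/P$ and $Q/P$ is therefore a constant plus a nonnegative multiple of
$1/(q^*-q)$. Both are positive, nondecreasing, and convex on $[0,1/u]$, so
$G$ is convex there. The right side of~\eqref{eq:goal} is concave, so the
endpoints suffice.

At $q=1/u$, we have $P=\alpha(2-q)/3-q(1-q)/4$ and $Q=8/3-5q/6$, and the
right side of~\eqref{eq:goal} is $3.094+1.169\sqrt{1-q}$. Direct
evaluation gives the following bounds.
\begin{center}
\begin{tabular}{l|cccc}
$u$ & $2$ & $3$ & $4$ & $5$\\ \hline
$G$ is at most & $3.596$ & $3.996$ & $4.096$ & $4.129$\\
right side is at least & $3.920$ & $4.048$ & $4.106$ & $4.139$
\end{tabular}
\end{center}
For $u\geq6$, the right side exceeds $4.16$. Expanding and using
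$q\leq1/6$,
\begin{equation*}
4.16P^2-2(1-q)Q\geq0.054-0.756q+3.2q^2>0,
\end{equation*}
since the quadratic has negative discriminant. Thus $G<4.16$.

At $q=1/(u+1)\leq1/3$, dividing~\eqref{eq:goal} by $1-q$ turns it into
\begin{equation*}
\frac{16/3-q}{(2\alpha/3-q/4)^2}\leq3.094+\frac{1.169}{\sqrt{1-q}}.
\end{equation*}
The left side is convex on $[0,1/3]$, and its endpoint values show that it
is at most $4.118+1.131q$. By the binomial series, the right side is at
least $4.263+0.584q+0.438q^2$. The difference $0.145-0.547q+0.438q^2$ is
decreasing on $[0,1/3]$ and positive at $1/3$. This proves~\eqref{eq:goal}
and the theorem. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:large}}
\label{app:large}

Suppose that (a) fails. By~\eqref{eq:half}, there is then a sequence of
systems with $K\to\infty$, $M/N\to q\in(0,1/2]$, and
$R^\star(M)<\frac23R_D(M)$. In the notation of Example~\ref{eg:large},
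\begin{equation}
\label{eq:contra}
a_0r_0\leq\tfrac23(1/q-1).
\end{equation}
Put $z_s=1/q-s$ and $\pi_s=a_sr_s/q^2$. We show by downward induction on
$s$ that
\begin{equation}
\label{eq:induction}
\pi_s>\tfrac23z_s^2(z_s-1)\qquad\text{whenever } z_s\geq2.
\end{equation}
Let $z=z_{s+1}\geq1$. By~\eqref{eq:product},
$\pi_s\geq(\pi_{s+1}+z^2)^2/\pi_{s+1}\geq4z^2$. If $z\leq5/2$, then
$4z^2>\frac23z(z+1)^2$, as required. If $z>5/2$, then
$\pi_{s+1}>\frac23z^2(z-1)>z^2$ by induction. Since $(\pi+z^2)^2/\pi$
increases for $\pi\geq z^2$,
\begin{equation*}
\pi_s\geq\frac{z^2(2z+1)^2}{6(z-1)}>\frac23z(z+1)^2,
\end{equation*}
where the last inequality reduces to $5z+4>0$. This
proves~\eqref{eq:induction}, which at $s=0$ contradicts~\eqref{eq:contra}.

Given (a), it suffices to prove (b) along sequences with $t\to\infty$ and
$q\to0$. Then $M\geq t\to\infty$ and $R=R^\star(M)\leq1/q$. Fix
$\delta\in(0,1)$ and let $\sigma=\floor{(1-\delta)N/(M+1)}$. Eventually,
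$N/(M+1)\leq K/2$. By~\eqref{eq:one} and~\eqref{eq:slope},
\begin{equation}
\label{eq:dlow}
h_j\geq D_j/N\geq1-j(M+1)/N.
\end{equation}
Hence $r_\sigma\geq\sum_{j=\sigma+1}^Kh_j\to\infty$, and
$D_s/r_s\geq\delta M\to\infty$ for $s\leq\sigma$. For all
$1\leq s\leq\sigma$, the integer $\nu=\floor{D_s/r_s}$ therefore
eventually lies in $[1,N]$. For this $\nu$,
\begin{equation*}
\nu D_s-\binom{\nu+1}{2}r_s\geq\frac{D_s^2}{2r_s}-\frac{D_s}{2},
\qquad
\lambda_s(D_s+\nu h_s)\leq\frac{4N^2}{K}.
\end{equation*}
Also, \eqref{eq:two} with $L=D_s/h_s$ gives $A_sh_s\geq D_s^2/2$.
Using~\eqref{eq:three}, $A_{s-1}\geq A_s$, and $r_s\leq1/q$, we obtain
\begin{equation*}
A_{s-1}r_{s-1}-A_sr_s\geq(A_{s-1}-A_s)r_s+A_sh_s\geq D_s^2-5N^2/t.
\end{equation*}
Summing over $s\leq\sigma$ and applying~\eqref{eq:dlow} yields
\begin{equation*}
\frac{N(N+1)}{2}R\geq\bigl(1-\delta^3-o(1)\bigr)\frac{N^2}{3q}.
\end{equation*}
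Since $\delta$ is arbitrary and $R_D(M)\leq1/q$, part (b) follows.
\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:linear}}
\label{app:linear}

Fix a linear scheme of rate $R$. Identify each file, cache, and message
with the space of linear forms on the library that it determines. These
are subspaces of $V=W_1\oplus\dots\oplus W_N$, and decoding means that
$W_{d_k}\subseteq Z_k+X_d$. In this appendix, $H(S)$ is the dimension of
$S$ divided by the file length, $H(S\mid T)=H(S+T)-H(T)$, and
$W^i=W_1+\dots+W_i$.

Replace the scheme by the direct sum of its copies under all relabelings
of users and files. This preserves $M$ and $R$. Every relabeling is now
induced by an automorphism of $V$, obtained by permuting the copies.

\subsection{Layers of a Linear Placement}

For a finite list $\mc{F}$ of subspaces and $\theta\geq0$, define
\begin{equation*}
\Lambda(T)=\sum_{Y\in\mc{F}}H(Y\mid T),\qquad
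f_\theta(T)=\theta H(T)+\Lambda(T),\qquad
\Phi_\theta(A)=\min_{T\supseteq A}f_\theta(T).
\end{equation*}
The function $\Lambda$ is nonincreasing. By the dimension formula, it is
submodular:
\begin{equation*}
\Lambda(S)+\Lambda(T)\geq\Lambda(S+T)+\Lambda(S\cap T).
\end{equation*}
The same holds for $f_\theta$. Applying this to minimizers shows that
$\Phi_\theta$ is submodular as well. It also satisfies
$0\leq\Phi_\theta(A+S)-\Phi_\theta(A)\leq\theta H(S)$.

The next lemma is a version of the Harder--Narasimhan
filtration~\cite{hn75}. We include the short proof.

\begin{lemma}
\label{lem:layers}
The minimum defining $\Phi_\theta(A)$ has a unique largest minimizer
$T_\theta(A)$, which grows with $A$ and shrinks as $\theta$ grows. For
each $A$, there is a finitely supported measure $\mu$ on $[0,|\mc{F}|]$,
with total mass $H(V\mid A)$ and first moment $\Lambda(A)$, such that
\begin{equation*}
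H(V\mid T_\theta(A))=\mu([0,\theta)),\qquad
\Lambda(T_\theta(A))=\int_{[0,\theta)}x\,d\mu(x).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let $A\subseteq A'$ and $\theta\geq\theta'$, and let $T$ and $T'$ be
minimizers for $(\theta,A)$ and $(\theta',A')$. Then
\begin{equation*}
f_{\theta'}(T+T')-f_{\theta'}(T')
\leq f_{\theta'}(T)-f_{\theta'}(T\cap T')
\leq f_\theta(T)-f_\theta(T\cap T')\leq0.
\end{equation*}
So $T+T'$ is a minimizer for $(\theta',A')$, which proves the first
statement.

For fixed $A$, the step function $T_\theta=T_\theta(A)$ equals $V$ at
$\theta=0$ and equals $A$ for $\theta>|\mc{F}|$. At any point $x$, its
one-sided limits minimize $f_x$ by continuity. It is therefore left
continuous, and
$\Lambda(T_{x+})-\Lambda(T_x)=xH(T_x\mid T_{x+})$. Let $\mu$ have an atom
of mass $H(T_x\mid T_{x+})$ at each jump $x$.
\end{IEEEproof}

By uniqueness, $T_\theta(A)$ is invariant under every automorphism that
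preserves $A$ and permutes $\mc{F}$. The next lemma adds up the
contributions of the layers to one message.

\begin{lemma}
\label{lem:stair}
Fix requests $d$, and let $\mc{F}$ be a list that includes
$Y_k=Z_k+W_{d_k}$ for each $k\in[K]$. Let
$V=T_0\supseteq T_1\supseteq\dots\supseteq T_L$ and
$0<\theta_1\leq\dots\leq\theta_L<\theta_{L+1}=\infty$. Suppose that, for
each $\ell\in[L]$,
\begin{equation}
\label{eq:near}
\Lambda(T_\ell)-\Lambda(T)\leq\theta_\ell\bigl(H(T\mid T_\ell)+e_\ell\bigr)
\qquad\text{for all } T\supseteq T_\ell.
\end{equation}
Then
\begin{equation*}
R\geq\sum_{\ell=1}^L\Bigl(\frac{1}{\theta_\ell}-\frac{1}{\theta_{\ell+1}}\Bigr)
\sum_{k=1}^KH(W_{d_k}\mid Z_k+T_\ell)-\sum_{\ell=1}^Le_\ell.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let $X=X_d$ and $g_\ell=\Lambda(T_\ell)-\Lambda(T_\ell+X)$, so that
$g_0=0$. The subspace $S=(T_\ell+X)\cap T_{\ell-1}$ contains $T_\ell$ and
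satisfies $H(S\mid T_\ell)=H(X\mid T_\ell)-H(X\mid T_{\ell-1})$. By
submodularity and~\eqref{eq:near},
\begin{equation*}
g_\ell-g_{\ell-1}\leq\Lambda(T_\ell)-\Lambda(S)
\leq\theta_\ell\bigl(H(X\mid T_\ell)-H(X\mid T_{\ell-1})+e_\ell\bigr).
\end{equation*}
Dividing by $\theta_\ell$ and summing gives
$R+\sum_\ell e_\ell\geq\sum_\ell(1/\theta_\ell-1/\theta_{\ell+1})g_\ell$.
Decoding implies $H(Y_k\mid T_\ell+X)\leq H(Z_k\mid T_\ell)$, and hence
$g_\ell\geq\sum_kH(W_{d_k}\mid Z_k+T_\ell)$.
\end{IEEEproof}

We verify~\eqref{eq:near} in two ways, one suited to few users and one to
many. Both condition on a random number of files in order to make an
error term small on average. This device is known as
pinning~\cite{montanari08}; see~\cite{coja20} for its use with ranks of
matrices.

\subsection{Few Users}

\begin{lemma}
\label{lem:few}
Let $n\in[N-K]$, $\delta>0$, $L=\floor{K/\delta}+1$, and $t'=KM/(N-n)$.
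Then
\begin{equation*}
R\geq\frac{K-t'}{1+\delta+t'}-\frac{LK^2}{n}.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let $T_\theta(\cdot)$ refer to the list $(Z_1,\dots,Z_K)$. Fix $\theta$
and define
\begin{equation*}
\eta_i=H\bigl(W_{i+1}\mid Z_1+T_\theta(W^i)\bigr)\in[0,1].
\end{equation*}
By symmetry, this value is unchanged if $Z_1$ is replaced by any cache and
$W_{i+1}$ by any file of index above $i$.

For $0\leq p<n$, let user $k$ request file $p+k$, and put
$Y_k=Z_k+W_{p+k}$. Consider the chain $F_j=T_\theta(W^{p+j})$ for
$0\leq j\leq K$, completed by $F_{K+1}=V$. We claim that, for every
$T\supseteq F_0$,
\begin{equation}
\label{eq:fewclaim}
\sum_k\bigl(H(Y_k\mid F_0)-H(Y_k\mid T)\bigr)
\leq(\theta+1)H(T\mid F_0)+e,
\end{equation}
where $e=\sum_k(\eta_p-\eta_{p+k-1})$.

To prove this, work modulo $F_0$, so that the left side is
$\sum_kH(T\cap Y_k)$. For a subspace $S$ and $j\in[K+1]$, let
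$[S]_j=((S+F_{j-1})\cap F_j)/F_{j-1}$. Then
$\sum_{j\leq m}H([S]_j)=H(S\cap F_m)$, and therefore
\begin{equation*}
H(T\cap Y_k)\leq\sum_jH\bigl([T]_j\cap[Y_k]_j\bigr).
\end{equation*}
For $j>k$, we have $[Y_k]_j=[Z_k]_j$, because $W_{p+k}\subseteq F_{j-1}$.
The term $j=k$ is at most $H([T]_k)$. For $j<k$, we have
$[Z_k]_j\subseteq[Y_k]_j$, and the normalized codimensions add up to
\begin{equation*}
H(Y_k\cap F_{k-1})-H(Z_k\cap F_{k-1})=\eta_p-\eta_{p+k-1}\geq0.
\end{equation*}
It follows that
\begin{equation*}
\sum_kH(T\cap Y_k)\leq\sum_j\sum_kH\bigl([T]_j\cap[Z_k]_j\bigr)+H(T)+e.
\end{equation*}
Comparing the minimizer $F_{j-1}$ with the preimage of $[T]_j$ shows that
the inner sum is at most $\theta H([T]_j)$. This
proves~\eqref{eq:fewclaim}. By telescoping, the average of $e$ over $p$ is
at most $K^2/n$.

By~\eqref{eq:fewclaim}, Lemma~\ref{lem:stair} applies to the list
$(Y_1,\dots,Y_K)$ with $T_\ell=T_{\ell\delta}(W^p)$,
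$\theta_\ell=1+\ell\delta$, and $e_\ell$ the value of $e$ at
$\theta=\ell\delta$. Let $\mu$ be the measure of Lemma~\ref{lem:layers}
for the caches and $A=W^p$. It is supported on $[0,K]$, has mass $N-p$,
and has first moment at most $KM$. By symmetry among the last $N-p$ files,
\begin{equation*}
\sum_kH(W_{p+k}\mid Z_k+T_\ell)
\geq\frac{1}{N-p}\sum_kH(V\mid Z_k+T_\ell)
=\frac{1}{N-p}\int_{[0,\ell\delta)}(K-x)\,d\mu(x).
\end{equation*}
Consequently,
\begin{equation*}
R+\sum_\ell e_\ell\geq\frac{1}{N-p}\int\frac{K-x}{1+\delta+x}\,d\mu(x)
\geq\frac{K-t'}{1+\delta+t'}
\end{equation*}
by Jensen's inequality, since the integrand is convex and decreasing.
Averaging over $p$ completes the proof.
\end{IEEEproof}

\subsection{Many Users}

\begin{lemma}
\label{lem:many}
Let $n\in[N-K]$, $\delta>0$, and $L=\ceil{2(1+t)/\delta}$. Then
\begin{equation*}
\frac RK\geq\frac{1}{1+t}-\delta-\frac{2n}{N}-\frac{n+M}{\delta N}
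-\frac{LM}{n}.
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let user $k$ request file $n+k$. Start with the list
\begin{equation*}
\mc{F}^{(0)}=(Z_1,\dots,Z_K,W_{n+1},\dots,W_N).
\end{equation*}
For $j\in[K]$, obtain $\mc{F}^{(j)}$ from $\mc{F}^{(j-1)}$ by replacing
the two members $Z_j$ and $W_{n+j}$ by their sum. Superscripts below
indicate the list in use. We show that these replacements barely change
the minimum: for every $\theta$,
\begin{equation}
\label{eq:merge}
\frac1n\sum_{p=0}^{n-1}
\bigl(\Phi_\theta^{(0)}(W^p)-\Phi_\theta^{(K)}(W^p)\bigr)
\leq\frac{\theta KM}{n}.
\end{equation}

Fix $j$, and let $\Xi$ be the function $\Phi_\theta$ of the list
$\mc{F}^{(j-1)}$ with both $Z_j$ and $W_{n+j}$ deleted. Put
$\zeta_p=\Xi(W^p+Z_j)-\Xi(W^p)\in[0,\theta M]$. Fix $p<n$ and write
$A=W^p$, $Z=A+Z_j$, and $W=A+W_{n+j}$. Exchanging files $p+1$ and $n+j$
fixes $A$, $Z$, and every member of the reduced list. Hence
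\begin{equation}
\label{eq:zeta}
\Xi(Z)+\Xi(W)-\Xi(Z+W)-\Xi(A)=\zeta_p-\zeta_{p+1}.
\end{equation}
Let $T$ attain $\Phi_\theta^{(j)}(A)$, and set $S_1=Z\cap T$ and
$S_2=W\cap(Z+T)$. Then $H(Z+W\mid T)=H(Z\mid S_1)+H(W\mid S_2)$, so that
\begin{align*}
\Phi_\theta^{(j)}(A)&\geq\Xi(T)+H(Z\mid S_1)+H(W\mid S_2),\\
\Phi_\theta^{(j-1)}(A)&\leq\Xi(S_1+S_2)+H(Z\mid S_1)+H(W\mid S_2).
\end{align*}
For the second line, evaluate $f_\theta^{(j-1)}$ at a subspace attaining
$\Xi(S_1+S_2)$. Since $\Xi$ is submodular and nondecreasing,
\begin{align*}
\Xi(T)+\Xi(Z)&\geq\Xi(Z+S_2)+\Xi(S_1),\\
\Xi(Z+S_2)+\Xi(W)&\geq\Xi(Z+W)+\Xi(S_2),\\
\Xi(S_1)+\Xi(S_2)&\geq\Xi(S_1+S_2)+\Xi(A).
\end{align*}
Adding these three inequalities and using~\eqref{eq:zeta} gives
\begin{equation*}
\Phi_\theta^{(j-1)}(A)-\Phi_\theta^{(j)}(A)
\leq\Xi(S_1+S_2)-\Xi(T)\leq\zeta_p-\zeta_{p+1}.
\end{equation*}
Summing over $p$ and $j$ proves~\eqref{eq:merge}.

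Now let $\theta_\ell=\ell\delta$ and $T_\ell=T_{\theta_\ell}^{(0)}(W^p)$
for $\ell\in[L]$, and put
\begin{equation*}
e_\ell=\bigl(\Phi_{\theta_\ell}^{(0)}(W^p)
-\Phi_{\theta_\ell}^{(K)}(W^p)\bigr)/\theta_\ell.
\end{equation*}
Since $f_\theta^{(K)}\leq f_\theta^{(0)}$, every $T\supseteq T_\ell$
satisfies
\begin{equation*}
f_{\theta_\ell}^{(K)}(T)\geq\Phi_{\theta_\ell}^{(K)}(W^p)
=f_{\theta_\ell}^{(0)}(T_\ell)-\theta_\ell e_\ell
\geq f_{\theta_\ell}^{(K)}(T_\ell)-\theta_\ell e_\ell.
\end{equation*}
This is~\eqref{eq:near} for the list $\mc{F}^{(K)}$.

Let $\mu$ be the measure of Lemma~\ref{lem:layers} for $\mc{F}^{(0)}$ and
$A=W^p$. It has mass $N-p$ and first moment at most $KM+N=Nm$, where
$m=1+t$. The subspace $T_\ell$ is invariant under permutations of the last
$N-n$ files, so for each $k$,
\begin{equation*}
\mu([0,\theta_\ell))=H(V\mid T_\ell)\leq n+M+N\,H(W_{n+k}\mid Z_k+T_\ell).
\end{equation*}
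Lemma~\ref{lem:stair} now yields
\begin{equation*}
R+\sum_\ell e_\ell\geq\frac KN
\biggl(\int_{[0,L\delta)}\frac{d\mu(x)}{x+\delta}-\frac{n+M}{\delta}\biggr).
\end{equation*}
The affine function $2/m-(x+\delta)/m^2$ is at most $1/(x+\delta)$, and it
is negative for $x\geq L\delta\geq2m$. The integral is therefore at least
\begin{equation*}
\frac{2(N-n)}{m}-\frac{N(m+\delta)}{m^2}\geq\frac Nm-2n-N\delta.
\end{equation*}
Averaging over $p$ and using~\eqref{eq:merge} completes the proof.
\end{IEEEproof}

\subsection{Combining the Two Bounds}

Suppose that the theorem fails for some $\varepsilon\in(0,1)$. Then there
is a sequence of linear schemes with $N\to\infty$, $K\leq N$, $q<1$, and
$R/\bar R(M)<1-\varepsilon$. Whenever $t>2/\varepsilon$, keep only
$\ceil{2/(\varepsilon q)}$ users. Since
$\bar R(M)=\frac{1-q}{q}\cdot\frac{t}{1+t}$, this multiplies $\bar R(M)$
by at least $1-\varepsilon/2$. We may thus assume that $t$ is bounded and
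that $\limsup R/\bar R(M)<1$. Along a subsequence, $q$ converges and $K$
is either constant or tends to infinity.

Assume first that $K$ is constant. If $q\to1$, then~\eqref{eq:known} gives
$R/\bar R(M)\geq q\to1$. Otherwise, $\bar R(M)$ is bounded away from zero.
Apply Lemma~\ref{lem:few} with $n=\ceil{\sqrt N}$, and let $N\to\infty$
and then $\delta\to0$. This gives $\liminf R/\bar R(M)\geq1$.

Assume then that $K\to\infty$, so that $q\to0$. Fix a small $\delta>0$,
let $n=\ceil{\delta^2N}$, and keep $\min\{K,N-n\}\geq(1-n/N)K$ users. This
does not increase $t$, and Lemma~\ref{lem:many} gives
\begin{equation*}
\frac RK\geq\bigl(1-\delta^2-o(1)\bigr)
\Bigl(\frac{1}{1+t}-2\delta-2\delta^2-o(1)\Bigr).
\end{equation*}
Since $t$ is bounded and $\delta$ is arbitrary, we again have
$\liminf R/\bar R(M)\geq1$. Each case is a contradiction.
\hfill$\blacksquare$

\section{Proof of Corollary~\ref{cor:linear}}
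\label{app:cor}

All rates involved equal $J$ at $q=0$ and vanish at $q=1$. For $0<q<1$,
\begin{equation}
\label{eq:ratio}
\frac{R_D(M)}{\bar R(M)}=\frac{1+t}{t}\bigl(1-(1-t/J)^J\bigr)\leq1+\frac1t.
\end{equation}
Since $N\geq t$, part (b) follows from Theorem~\ref{thm:linear}.

For part (a), first let $J\geq3$. We bound~\eqref{eq:ratio} as
in~\cite{ytc16}. For $t\geq3$, it is at most $4/3$. For $t\leq3$, we have
$(1-t/J)^J\geq(1-t/3)^3$, so it is at most $(1+t)(1-t/3+t^2/27)$. On
$[0,3]$, this cubic is largest at $t=(8-\sqrt{10})/3$, where it is less
than $1.46$. Theorem~\ref{thm:linear} with $\varepsilon=1/50$ thus gives
$R_D(M)\leq\frac32R_L^\star(M)$ for all large $N$.

Now let $J\leq2$ and $N\geq3$. For $K=1$, we have
$R_D(M)=1-q\leq R_L^\star(M)$. For $K=2$ and $q\geq1/2$,
use~\eqref{eq:half}. For $K=2$ and $q\leq1/2$, convexity gives
$R_D(M)=(1-q)(2-q)\leq\frac32(2-3q)$, and~\eqref{eq:known} applies.
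Finally, Example~\ref{eg:two} attains the ratio $3/2$.
\hfill$\blacksquare$

\end{document}
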